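\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\SOL}{\mathsf{SOL}}
\newcommand{\SOLc}{\mathsf{SOL}_{\mathrm{conn}}}
\newcommand{\SOLd}{\mathsf{SOL}_{\mathrm{delay}}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\Even}{\mathrm{Even}}
\newcommand{\T}{\mathcal{T}}

\title{Let the Counters Fall: A Short Proof for Online Matching\\ with Noncrossing Delays on General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online matching with delays, an algorithm pairs up requests that arrive in a metric space, paying for distance and for waiting. Azar, Gan, Lewkowicz, Sun and Umboh recently allowed every request to have its own delay function, unknown in advance, provided that these functions are noncrossing. They obtained a deterministic $O(1)$-competitive algorithm for a single location, and a randomized $O(\log n\log\Delta+\log^2\Delta)$-competitive algorithm for $n$-point metrics of aspect ratio $\Delta$.

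We give a short proof of their theorem. Each pending request has a token that moves on a hierarchically separated tree (HST). A token rises if no other token is below it and falls at half speed otherwise, and tokens that meet are matched. One potential function and one counting lemma show that this rule is $25$-competitive on every HST, regardless of its height. The ratio on general metrics therefore improves to $O(\log n)$, which answers a question of Azar et al.
\end{abstract}

\section{Introduction}

In online problems with delays, an algorithm may postpone a request in the hope of serving it more cheaply later, and it pays a penalty for doing so. Matching with delays was introduced by Emek, Kutten and Wattenhofer~\cite{EKW}. For a decade, its polylogarithmic guarantees required all requests to share a known linear or concave delay function. Azar, Gan, Lewkowicz, Sun and Umboh~\cite{AGLSU} recently extended such guarantees to \emph{noncrossing} delays, where an earlier request has always accumulated at least as much delay as a later one, but never accumulates it faster. Their algorithm is also \emph{nonclairvoyant}: it sees each delay function only up to the present. Their proof is long, even for a single location. This paper gives a different algorithm with a much shorter analysis.

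\paragraph{Problem Definition:}
Each request $r$ appears at a time $a(r)$ and a location $\ell(r)$ of a known metric space $(X,d)$, and has a delay function $f_r$. Matching two pending requests $r,s$ at time $t$ costs $d(\ell(r),\ell(s))+f_r(t)+f_s(t)$. All requests must be matched, at minimum total cost.

\paragraph{Our Contributions:}
We prove the following.

\begin{theorem}\label{thm:main}
Online matching with noncrossing delays has a randomized nonclairvoyant $O(\log n)$-competitive algorithm on every $n$-point metric space. On a single location, it has a deterministic nonclairvoyant $15$-competitive algorithm.
\end{theorem}

This implies the main theorem of~\cite{AGLSU}, whose two ratios are $O(\log n\log\Delta+\log^2\Delta)$ and $O(1)$. (As usual, $\log\Delta$ is taken to be at least $1$.) It also gives the $O(\log n)$ ratio asked for in the conclusion of that paper. Linear delays are noncrossing, so by the lower bound of Ashlagi et al.~\cite{Ashlagi} the ratio is optimal up to a factor $O(\log\log n)$.

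Both parts follow from one statement about trees. For a solution $\SOL$, write $\SOLc$ and $\SOLd$ for its connection and delay costs.

\begin{theorem}\label{thm:tree}
Let $X$ be the leaves of an edge-weighted rooted tree in which all leaves are equally far from the root, and let $d$ be the tree distance. There is a deterministic nonclairvoyant algorithm whose cost $\ALG$ satisfies
\[
\ALG\le 10\,\SOLc+25\,\SOLd
\]
for every instance with noncrossing delays and every solution $\SOL$ of that instance.
\end{theorem}

The only outside result we use is the tree embedding of Fakcharoenphol, Rao and Talwar~\cite{FRT}, which~\cite{AGLSU} uses as well.

\subsection{Our Techniques}

Consider first a single location. As in~\cite{AGLSU}, each pending request has a counter, and only the counter of the latest one increases. The difficulty is that the other requests go on paying delay in the meantime. In~\cite{AGLSU} their counters are frozen, and the time of a match is decided by minimizing over partitions of past requests. The analysis builds a laminar forest of intervals, prunes it, and charges aligned and misaligned intervals separately. Trees need a further layer of virtual and consolidated instances.

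\paragraph{Falling counters.}
We let the other counters \emph{decrease}, and we match two requests when their counters meet. Each unit of delay now moves some counter, either up or down. A counter cannot lose more than it has gained, so the total increase of the counters pays for all the delay. The same rule makes sense on a tree, where a counter is the height of a token, and there it pays for the connection cost too.

\paragraph{Parity potential.}
To bound the total increase, we represent the pending requests of $\SOL$ on the same tree. The potential is the length of the part of the tree that has an odd number of requests below it, counting those of both solutions. A rising token lowers the potential unless $\SOL$ has a pending request below it, in which case that request pays. Along a chain of falling tokens, the contributions alternate in sign and cancel. What remains can be charged to the bottoms of the chains, and because tokens fall at half speed, the rising tokens still make net progress.

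\subsection{Related Work}

For linear delays, Emek et al.~\cite{EKW} obtained the ratio $O(\log^2n+\log\Delta)$ through tree embeddings. Azar, Chiplunkar and Kaplan~\cite{ACK} improved it to $O(\log n)$, and Azar, Ren and Vainstein~\cite{ARV} extended that bound to identical concave delays. The tree algorithms of~\cite{ACK,ARV} lose a factor equal to the number of levels, though they do not need the leaves to be equidistant from the root. We know of no earlier constant ratio for all HSTs, even with linear delays.

Another line of work seeks deterministic bounds in terms of the number $m$ of requests. Dufay and Wattenhofer~\cite{DW} obtained $O(\log^5m)$ for linear delays. Ahmadian et al.~\cite{ACKPZ} obtained $O(\log m)$ for a known concave delay function, by growing dual variables at a reduced rate. These results do not cover noncrossing delays, for which~\cite{AGLSU} is the only prior work we know.

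Several of our ingredients are borrowed. Requests climb a tree as they wait in both~\cite{ARV} and~\cite{AGLSU}, and the latter also pictures delays as points moving along a ray. Comparing the parities of two solutions in each subtree is central to~\cite{ACK}. Our potential equals the cost of a minimum perfect matching on the points representing the two solutions. It is thus a nonbipartite version of the matching potential used to analyze Double Coverage for the $k$-server problem~\cite{CKPV,CL}. What we add is the falling rule and its analysis.

\paragraph{Paper Organization:}
Section~\ref{sec:prelim} fixes the model and derives Theorem~\ref{thm:main} from Theorem~\ref{thm:tree}. Section~\ref{sec:alg} describes the algorithm, Section~\ref{sec:analysis} proves Theorem~\ref{thm:tree}, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Definition and Notation}

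We use the model of~\cite{AGLSU}. There is a finite, even number of requests, with distinct arrival times. The function $f_r$ is defined for $t\ge a(r)$ and is the integral from $a(r)$ to $t$ of a nonnegative rate $f'_r$. At time $t$ the algorithm knows the delay functions only up to time $t$. We assume that each $f_r$ is unbounded. As in~\cite{AGLSU}, this is needed only to ensure that every request is eventually matched. The adversary is oblivious.

\begin{definition}[Noncrossing delays]
The delays are \emph{noncrossing} if, whenever $r$ arrives before $s$, the difference $f_r-f_s$ is nonnegative and nonincreasing on $[a(s),\infty)$.
\end{definition}

All statements about derivatives are meant for almost every time $t$.

\begin{lemma}\label{lem:rates}
If $r$ and $s$ have arrived and $f_s(t)\le f_r(t)$, then $f'_s(t)\ge f'_r(t)$.
\end{lemma}
\begin{proof}
If $s$ is not earlier than $r$, this is part of the definition. Otherwise $f_s-f_r$ is nonnegative, nonincreasing and zero at $t$. It then stays zero, so the two rates are equal.
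\end{proof}

\subsection{Reduction to HSTs}

\begin{lemma}[Fakcharoenphol, Rao and Talwar~\cite{FRT}]\label{lem:frt}
For every $n$-point metric $(X,d)$ there is a random edge-weighted rooted tree $\T$ with leaf set $X$, all leaves equally far from the root, such that for all $x,y\in X$ we have $d_\T(x,y)\ge d(x,y)$ always and $\mathbb{E}[d_\T(x,y)]\le O(\log n)\,d(x,y)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:tree}]
Sample $\T$ and run the algorithm of Theorem~\ref{thm:tree} on it. Its cost under $d$ is at most its cost under $d_\T$. Let $\SOL$ be an optimal solution under $d$. Under $d_\T$, its delay cost is unchanged and its expected connection cost is $O(\log n)\,\SOLc$. Hence $\mathbb{E}[\ALG]\le O(\log n)\,\SOLc+25\,\SOLd$.

For a single location, use the one-vertex tree. Here $\SOLc=0$, and $\ALG$ has no connection cost either. Lemma~\ref{lem:alg} below bounds the delay cost by $3Z$ and Lemma~\ref{lem:sol} gives $Z\le5\,\SOLd$, so the ratio $25$ improves to $15$.
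\end{proof}

From now on we fix a tree $\T$ as in Theorem~\ref{thm:tree}. We regard its edges as line segments and add one more edge, an infinite ray going up from the root. For a single location, $\T$ is just this ray. A point $x$ is \emph{below} a point $y$ if $y$ lies on the upward path from $x$; we allow $x=y$. The \emph{height} of a point is its distance to any leaf below it.

\section{Description of the Algorithm}\label{sec:alg}

Each request $r$ that is pending in $\ALG$ has a \emph{token} at some point of $\T$. The height $z_r(t)$ of this token is the \emph{counter} of $r$. The speed of a token depends on its height, as follows.

\begin{definition}[Pacer and speed]
The \emph{pacer} of height $x$ at time $t$ is the latest request $q$ pending in $\ALG$ with $f_q(t)\ge x$. Put $v_t(x)=f'_q(t)$, or $v_t(x)=0$ if there is no such request.
\end{definition}

\paragraph{Algorithm description.}
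When $r$ arrives, place its token at the leaf $\ell(r)$. At every time $t$, apply these rules.
\begin{enumerate}[noitemsep]
\item \textbf{Match.} While two tokens are at the same point, match their requests and remove both tokens.
\item \textbf{Rise.} If no other token is below the token of $r$, it moves up at speed $v_t(z_r(t))$.
\item \textbf{Fall.} Otherwise it moves down at speed $\frac12v_t(z_r(t))$. At a vertex, it takes any downward edge that leads toward another token.
\end{enumerate}
We call a token \emph{rising} or \emph{falling} according to the rule that applies to it, even if its speed is zero. The algorithm is deterministic once ties are broken in a fixed way, and it never looks at future delays.

\begin{lemma}\label{lem:defined}
The motion is well defined, and each token's trajectory consists of finitely many monotone pieces. Moreover, $z_r(t)\le f_r(t)$ while $r$ is pending.
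\end{lemma}
\begin{proof}
The inequality holds on arrival. We construct the motion in steps. Suppose that the inequality holds at the start of a step, and that Rule~1 has been applied. The pacer $q$ of the token of $r$ then exists and is no earlier than $r$. Fix this pacer, the token's direction, and the edge it is to travel along. Let its height change by the increments of $f_q$ if it is rising, and by those of $-f_q/2$ if it is falling. Throughout the step, $z_r\le f_q\le f_r$.

End the step when a request arrives, two tokens meet, a token reaches the far end of its edge, or the delay of a pending request later than some token's pacer reaches that token's height. By continuity the step has positive length. No pacer or direction changes before it ends, so the motion obeys the rules.

There are finitely many arrivals and matches. Between two consecutive ones, the pacer of a token can only become later. Also, a falling token keeps falling, since the token it is heading for cannot get out from below it without meeting it. So each token first rises and then falls, and passes each vertex at most twice. Hence there are finitely many steps.
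\end{proof}

The analysis uses the noncrossing assumption only through the next lemma.

\begin{lemma}[Speeds]\label{lem:speed}
The following hold at time $t$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The function $v_t$ is nonnegative and nonincreasing.
\item $v_t(z_r(t))\ge f'_r(t)$ for every request $r$ pending in $\ALG$.
\item $v_t(f_s(t))\le f'_s(t)$ for every request $s$ that has arrived.
\end{enumerate}
\end{lemma}
\begin{proof}
Later requests have larger or equal rates, so $v_t(x)$ is the maximum of $f'_q(t)$ over the pending $q$ with $f_q(t)\ge x$. This gives (a). Part (b) follows from $f_r(t)\ge z_r(t)$, and (c) from Lemma~\ref{lem:rates}.
\end{proof}

\section{Algorithm Analysis}\label{sec:analysis}

\paragraph{Section overview.}
Let $Z(t)$ be the total distance that tokens have moved upward by time $t$, and let $Z=\sup_tZ(t)$. Section~\ref{sec:charge-alg} bounds the cost of $\ALG$ by $5Z$. Section~\ref{sec:forest} proves a counting lemma, which Section~\ref{sec:charge-sol} uses to bound $Z$ by the cost of any solution.

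\paragraph{Notation.}
For numbers $w_p$ indexed by the elements of a set $A$, we write $w(A)=\sum_{p\in A}w_p$.

\subsection{Charging $\ALG$ to Counters}\label{sec:charge-alg}

\begin{lemma}\label{lem:alg}
By any time, $\ALG$ has incurred connection cost at most $2Z$ and delay cost at most $3Z$.
\end{lemma}
\begin{proof}
Let $D$ be the total distance moved downward so far. Tokens start at height $0$ and heights are nonnegative, so $D\le Z$. Two matched tokens have travelled from the locations of their requests to a common point. Thus the connection cost is at most $Z+D\le2Z$.

By Lemma~\ref{lem:speed}(b), the delay rate of a pending request is at most the speed of its token if the token is rising, and at most twice that speed if it is falling. Thus the delay cost is at most $Z+2D\le3Z$.
\end{proof}

\subsection{Odd and Even Nodes of a Forest}\label{sec:forest}

Call a node of a rooted forest \emph{odd} or \emph{even} according to the number of nodes in its subtree, itself included. Let $\Odd$, $\Even$ and $L$ be the sets of odd nodes, even nodes and leaves. Note that $L\subseteq\Odd$.

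\begin{lemma}[Cancellation]\label{lem:forest}
Give the nodes of a finite rooted forest nonnegative weights $w_p$, so that each child is at least as heavy as its parent. Then $w(\Odd)-w(\Even)\le2w(L)$.
\end{lemma}
\begin{proof}
If an odd node has exactly one child, that child is even and at least as heavy. Hence the odd nodes with one child have total weight at most $w(\Even)$. The nodes with no children have total weight $w(L)$.

It remains to bound the weight of the nodes with two or more children by $w(L)$. Order the children of every node. From each such node, go to its second child and then follow first children down to a leaf. That leaf is at least as heavy as the starting node. It also determines the starting node, which is the parent of the lowest node on the leaf's path to the root that is not a first child. So the map is injective.
\end{proof}

\subsection{Charging Counters to $\SOL$}\label{sec:charge-sol}

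Fix any solution $\SOL$. This subsection proves the following bound.

\begin{lemma}[Bounding the Counters]\label{lem:sol}
$Z\le2\,\SOLc+5\,\SOLd$.
\end{lemma}

\paragraph{Potential function.}
While a request $s$ is pending in $\SOL$, place its \emph{shadow} at the point of height $f_s(t)$ above $\ell(s)$. A \emph{particle} is a token or a shadow, and $h_p(t)$ denotes the height of particle $p$. Define
\[
\Phi(t)=\text{the total length of the set of points of $\T$ that have an odd number of particles below them.}
\]
Particles are created and removed in pairs, so their number is even and $\Phi$ is finite. Initially $\Phi=0$.

\begin{lemma}[Jumps]\label{lem:jumps}
The potential is continuous except when $\SOL$ makes a match. Its upward jumps total at most $\SOLc+\SOLd$.
\end{lemma}
\begin{proof}
Moving a particle from $x$ to $y$ flips the parities only on the path between $x$ and $y$. The same is true of creating or removing a pair of particles at $x$ and $y$. So motion changes $\Phi$ continuously. An arrival creates two particles at one point and a match of $\ALG$ removes two particles at one point, so neither changes $\Phi$. When $\SOL$ matches $r$ and $s$ at time $t$, the removed shadows are at distance at most $f_r(t)+d(\ell(r),\ell(s))+f_s(t)$. This is what $\SOL$ pays for the pair.
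\end{proof}

At any time, the particles form a rooted forest, in which $p$ is a descendant of $q$ if $p$ is below $q$. Particles at the same point are stacked in an arbitrary order. From here on, $\Odd$, $\Even$ and $L$ refer to this forest.

\begin{lemma}[Derivative]\label{lem:derivative}
Between its jumps, $\Phi$ is locally absolutely continuous, and $\Phi'=h'(\Even)-h'(\Odd)$.
\end{lemma}
\begin{proof}
Assign each vertex of $\T$ to the edge above it. By Lemma~\ref{lem:defined}, and since shadows only rise, time splits into finitely many intervals in each of which no particle appears, disappears or changes its edge. Fix one interval and one edge. Let $N$ be the number of particles on the edges underneath it, and let $g_1(t)\le\dots\le g_k(t)$ be the heights of the particles on it.

Going up the edge, a segment of odd parity starts at $g_j$ if $N+j$ is odd, and ends there if $N+j$ is even. So the edge contributes a constant plus $\sum_j(-1)^{N+j}g_j(t)$ to $\Phi$. Here $N+j$ is exactly the size of the subtree of the $j$-th particle $p$ on the edge.

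Each $g_j$ is locally absolutely continuous, being an order statistic of such functions. Two such functions have equal derivatives at almost every time at which their values are equal. Thus $g'_j=h'_p$, however ties were broken. Summing over the edges proves the lemma.
\end{proof}

Let $S$ be the set of shadows at time $t$. Then $h'(S)$ is the rate at which $\SOL$ pays delay.

\begin{lemma}[Drift]\label{lem:drift}
$Z'+2\Phi'\le3h'(S)$.
\end{lemma}
\begin{proof}
Give each particle the weight $w_p=v_t(h_p)$. By Lemma~\ref{lem:speed}(a), these weights satisfy the hypothesis of Lemma~\ref{lem:forest}. Let $U$ be the set of rising tokens, so that $Z'=w(U)$. Put $e_p=2h'_p+w_p$. The rules of the algorithm and Lemma~\ref{lem:speed}(c) give
\[
e_p=0\ \text{ for a falling token},\qquad
e_p=3w_p\ \text{ for }p\in U,\qquad
3w_p\le e_p\le3h'_p\ \text{ for }p\in S.
\]
In particular $e_p\ge0$ for all $p$. A leaf of the forest is odd and is not a falling token, so $e(\Odd)\ge e(L)\ge3w(L)$. No even particle is a leaf, so $e(\Even)\le3w(U\setminus L)+3h'(S\setminus L)$. By Lemmas~\ref{lem:derivative} and~\ref{lem:forest},
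\begin{align}
2\Phi'&=\bigl(w(\Odd)-w(\Even)\bigr)-e(\Odd)+e(\Even)\notag\\
&\le 2w(L)-3w(L)+3w(U\setminus L)+3h'(S\setminus L).\label{eq:drift}
\end{align}

For each $p\in U$, choose a leaf in the subtree of $p$; it is at least as heavy as $p$. A rising token has no other token below it. Therefore the subtrees are disjoint and the chosen leaves are distinct, and if $p\notin L$ then its chosen leaf is a shadow. Using Lemma~\ref{lem:speed}(c) once more, we get
\[
w(U)\le w(L)\qquad\text{and}\qquad w(U\setminus L)\le w(S\cap L)\le h'(S\cap L).
\]
Substituting into~\eqref{eq:drift} yields $2\Phi'\le-w(U)+3h'(S)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sol}]
Integrate Lemma~\ref{lem:drift} up to any time $t$ and add the jumps from Lemma~\ref{lem:jumps}:
\[
Z(t)+2\Phi(t)\le3\,\SOLd+2(\SOLc+\SOLd).
\]
Since $\Phi(t)\ge0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
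By Lemmas~\ref{lem:alg} and~\ref{lem:sol}, the cost incurred by any time is at most $5Z\le10\,\SOLc+25\,\SOLd$. This bound is finite and the delay functions are unbounded, so no request stays pending forever.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conclusion}

The algorithm loses only a constant factor on the tree, so the $O(\log n)$ ratio comes entirely from the embedding. In particular, every finite ultrametric has a deterministic $25$-competitive algorithm. The same cannot hold for all tree metrics, since lower bounds that grow with $n$ are known on the line~\cite{ACK}. Our proof uses the equal depth of the leaves in Lemma~\ref{lem:alg}, where all tokens must start at the lowest height, and in Lemma~\ref{lem:speed}, where heights are compared with delays.

Two questions remain. Can falling counters handle the bipartite problem with noncrossing delays, where parities must be replaced by signed surpluses? And can the deterministic $O(\log m)$ bound of~\cite{ACKPZ}, which needs no advance knowledge of the metric, be extended to noncrossing delays in the nonclairvoyant setting?

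\section*{AI Usage}
The algorithm, proofs and text of this paper were produced by an AI system.

\end{document}
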